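\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\di}{\textnormal{d}}
\newcommand{\eu}{\textnormal{e}}
\DeclareMathOperator{\infspec}{inf\, spec}

\begin{document}

\title[A short proof of the Dyson expansion for the polaron]{A short proof of the Dyson expansion and the renewal equation for the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
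We give a short proof of the expansion in Wick pairings, and of the renewal equation, obtained by Desio and Seiringer for the heat semi-group of polaron-type Hamiltonians with form-bounded interaction. After a change of phase, the Neumann series for the resolvent at a large real argument has only non-negative terms. They can be read off in momentum space, and the theorem follows from the uniqueness of Laplace transforms. No contour integral, regularization or Wick theorem is needed. We also derive the abstract Dyson expansion of these authors, with a better bound.
\end{abstract}

\maketitle

\section{Introduction and Main results}

A polaron is a quantum particle dressed by a bosonic field to which it is linearly coupled. In translation-invariant models, such as those of Fr\"ohlich \cite{frohlich} and Nelson \cite{nelson}, one can fix the total momentum $P\in\R^d$. This leads to the operator
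\begin{equation}\label{ham}
\Hh(P)=\Hh_0(P)+\Phi(v)\,,\qquad \Hh_0(P)=|P-\mathbb{P}_f|^2+\di\Gamma(\omega)
\end{equation}
on the bosonic Fock space over $L^2(\R^d)$. Here $\mathbb{P}_f=\di\Gamma(k)$ is the momentum of the field, $\omega$ is its dispersion relation, and $\Phi(v)=a(v)+a^\dagger(v)$. We work under the hypothesis of Desio and Seiringer \cite{DS}.

\begin{assumption}\label{ass1}
The functions $\omega:\R^d\to[0,\infty)$ and $v:\R^d\to\Cc$ are measurable, and $v=v_1+v_2$ with
\begin{equation}
\int_{\R^d}\frac{|v_1(k)|^2}{\omega(k)}\,\di k<\infty\,,\qquad \int_{\R^d}\frac{|v_2(k)|^2}{|k|^2}\Big(1+\frac1{\omega(k)}\Big)\di k<\infty\,.
\end{equation}
\end{assumption}

This covers the Fr\"ohlich model, where $d=3$, $\omega\equiv1$, and $v$ is a multiple of $|k|^{-1}$, which is not square-integrable. By an estimate of Lieb and Yamazaki \cite{LY}, proved in Appendix~\ref{app}, the form $\Phi(v)$ has relative bound zero with respect to $\Hh_0(P)$. Thus \eqref{ham} defines a semi-bounded self-adjoint operator as a form sum \cite[Thm.~X.17]{RS}. With $\Omega$ the vacuum, our object of study is
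\begin{equation}
Z_P(t)=\langle\Omega|\eu^{-t\Hh(P)}\Omega\rangle\,.
\end{equation}

We keep the notation of \cite{DS}. The set $\W_{2n}$ of Wick pairings consists of the permutations $\pi$ of $\{1,\dots,2n\}$ with $\pi(1)<\pi(3)<\dots<\pi(2n-1)$ and $\pi(2i-1)<\pi(2i)$ for all $i$. For $0\le j\le 2n$ and $\underline k=(k_1,\dots,k_n)\in\R^{dn}$, put
\begin{align}
\M^\pi_j&=\{i:\pi(2i-1)\le j<\pi(2i)\}\,,\\
\E^{(\pi,j)}_P(\underline k)&=\Big|P-\sum\nolimits_{i\in\M^\pi_j}k_i\Big|^2+\sum\nolimits_{i\in\M^\pi_j}\omega(k_i)\,.
\end{align}
Note that $\M_0^\pi=\M_{2n}^\pi=\emptyset$. The subset $\W^0_{2n}$ of interlacing pairings is defined by requiring $\M^\pi_j\neq\emptyset$ for all $0<j<2n$. This is the condition of \cite{DS}, because $\sum_{\ell=1}^j(-1)^{\pi^{-1}(\ell)}=-|\M^\pi_j|$.

Let $\Delta^t_m=\{(t_0,\dots,t_m)\in\R_+^{m+1}:\sum_jt_j=t\}$, with the measure $\di\underline t=\di t_1\cdots\di t_m$. For $\pi\in\W_{2n}$, we define two functions with values in $[0,\infty]$ by
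\begin{align}
F_\pi(t)&=\int_{\Delta^t_{2n}}\int_{\R^{dn}}\eu^{-\sum_{j=0}^{2n}t_j\E^{(\pi,j)}_P(\underline k)}\prod_{i=1}^n|v(k_i)|^2\di k_i\,\di\underline t\,,\label{def:F}\\
G_\pi(t)&=\int_{\Delta^t_{2n-1}}\int_{\R^{dn}}\eu^{-\sum_{j=0}^{2n-1}t_j\E^{(\pi,j)}_P(\underline k)}\prod_{i=1}^n|v(k_i)|^2\di k_i\,\di\underline t\,.\label{def:G}
\end{align}
We let $\W_0$ consist of the empty pairing, for which $\E_P^{(\pi,0)}=|P|^2$ and $F_\pi(t)=\eu^{-t|P|^2}$.

The purpose of this paper is to give a simpler proof of the following result, which is \cite[Thm.~1]{DS}.

\begin{theorem}\label{thm:1}
Let Assumption~\ref{ass1} hold, and let $P\in\R^d$ and $t>0$.

\noindent (a) The following series converges to the left-hand side:
\begin{equation}\label{id1}
Z_P(t)=\eu^{-t|P|^2}+\sum_{n\ge1}\sum_{\pi\in\W_{2n}}F_\pi(t)\,.
\end{equation}

\noindent (b) The function $Z_P$ solves the renewal equation
\begin{equation}\label{id2}
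Z_P(t)=\eu^{-t|P|^2}+\int_0^tZ_P(t-s)\sum_{n\ge1}\sum_{\pi\in\W^0_{2n}}G_\pi(s)\,\di s\,.
\end{equation}
\end{theorem}

As a formal series, \eqref{id1} is familiar from the physics literature, see e.g.\ \cite{MPSS}. For the Fr\"ohlich model, Polzer \cite{polzer} derived a renewal equation from the Feynman--Kac formula. Under Assumption~\ref{ass1}, the only proof we know of is the one in \cite{DS}, and the later work \cite{polzer2} takes \eqref{id1} as an input. That proof writes the semi-group as a contour integral of the resolvent and sorts the terms of the Neumann series by Dyck paths. It then establishes a uniform integrability bound for products of complex energy denominators. The terms are computed for regular $v$ by a Gaussian Fourier representation and Wick's rule, and the result is extended by analyticity and density.

We start from the same Neumann series, but use it only at large real arguments, where all its terms can be made non-negative. Every interchange of sums and integrals is then an instance of Tonelli's theorem, so no estimate of individual terms and no approximation of $v$ is required. In momentum space the interaction either adds a boson or removes one, and a sequence of such moves from the vacuum to the vacuum is the same thing as a Wick pairing. This gives the Laplace transform of \eqref{id1}. Part (b) follows by cutting the sequence at its first return to the vacuum. The whole argument consists of Lemmas~\ref{lem:1} and~\ref{lem:2} and Subsections~\ref{ss:1a} and~\ref{ss:1b}.

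The positivity we exploit goes back to J.~Fr\"ohlich \cite{jf}. It has been used in Perron--Frobenius arguments, for instance in \cite{miyao}, and in combination with Neumann series for the resolvent in \cite{lampart,LMM}.

The main application of Theorem~\ref{thm:1} requires a second hypothesis from \cite{DS}.

\begin{assumption}\label{ass2}
Both $\omega$ and $v$ are radial, and for all $r,s>0$ the integral $\int_{\R^d}|v(k)|^2\eu^{-r|P-k|^2-s\omega(k)}\di k$ is a completely monotone function of $|P|^2$.
\end{assumption}

\begin{corollary}[{\cite[Cor.~1]{DS}}]\label{cor}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold.

\noindent (a) For every $t>0$, $Z_P(t)$ is a completely monotone function of $|P|^2$.

\noindent (b) If $v\not\equiv0$, then $E_0(P)=\infspec\Hh(P)$ is a concave function of $|P|^2$. The concavity is strict on the set where $\Hh(P)$ has a ground state.
\end{corollary}

We include a proof of the corollary for completeness. It follows the ideas of \cite{DS,polzer}, and we claim no simplification there.

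\section{Abstract Expansions for Form-Bounded Perturbations}

In this section $A\ge0$ is a self-adjoint operator, and $B$ is a symmetric form on the form domain $Q(A)$. The following factorization of the resolvent is standard, see \cite[Sect.~VI.3]{kato}.

\begin{lemma}\label{lem:1}
Let $z>0$ and $R=(A+z)^{-1}$. Suppose that $|B(\psi,\psi)|\le\lambda\|R^{-1/2}\psi\|^2$ on $Q(A)$, and define the operator $C$ by
\begin{equation}
\langle f|Cg\rangle=B(R^{1/2}f,R^{1/2}g)\,,
\end{equation}
so that $\|C\|\le\lambda$. For $\zeta\in\Cc$ with $|\zeta|\lambda<1$, let
\begin{equation}\label{neumann}
T_z(\zeta)=R^{1/2}(1+\zeta C)^{-1}R^{1/2}=\sum_{m\ge0}(-\zeta)^mR^{1/2}C^mR^{1/2}\,.
\end{equation}
Then, for every vector $g$, $\psi=T_z(\zeta)g$ satisfies
\begin{equation}\label{weak}
\langle R^{-1/2}\phi|R^{-1/2}\psi\rangle+\zeta B(\phi,\psi)=\langle\phi|g\rangle\quad\text{for all }\phi\in Q(A)\,.
\end{equation}
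For real $\zeta$, this means that $T_z(\zeta)=(A+\zeta B+z)^{-1}$.
\end{lemma}

\begin{proof}
With $\phi=R^{1/2}f$, the left-hand side of \eqref{weak} equals
\[
\langle f|(1+\zeta C)R^{-1/2}\psi\rangle=\langle f|R^{1/2}g\rangle=\langle\phi|g\rangle\,.\qedhere
\]
\end{proof}

Nothing else from this section is needed for Theorem~\ref{thm:1}. We note, however, that the lemma also gives the abstract Dyson expansion \cite[Thm.~2]{DS} in a few lines, and removes a factor $\eu^{3/2}\pi^{-1}\sqrt{n+2}$ from the bound proved there.

\begin{theorem}\label{thm:2}
Suppose that $|B(\psi,\psi)|\le\lambda(\|\sqrt A\psi\|^2+a\|\psi\|^2)$ on $Q(A)$, with $0\le\lambda<1$ and $a\ge0$. For every $t>0$ there are operators $D_n$ with $\|D_n\|\le\lambda^n\eu^{ta}$ such that
\begin{equation}
\eu^{-t(A+\zeta B)}=\eu^{-tA}+\sum_{n\ge1}\zeta^nD_n
\end{equation}
in norm for all real $\zeta$ with $|\zeta|\lambda<1$, in particular for $\zeta=1$.
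\end{theorem}

Holomorphic dependence of the semi-group on $\zeta$ is classical \cite[Thms.~VII.4.2 and IX.2.6]{kato}, see also \cite{VV}, and so is the method below. We use Vitali's theorem \cite[Thm.~A.5]{ABHN}: a uniformly bounded sequence of Banach space valued holomorphic functions on a disc, which converges on a set with an accumulation point in the disc, converges locally uniformly.

\begin{proof}
Replacing $A$ by $A+a$ reduces the claim to $a=0$. Lemma~\ref{lem:1} then applies for every $z>0$. Take $\phi=\psi$ in \eqref{weak} and pass to the real part. Since $|\zeta B(\psi,\psi)|\le\|\sqrt A\psi\|^2$, we get $z\|\psi\|^2\le\|\psi\|\|g\|$, that is, $\|zT_z(\zeta)\|\le1$.

Hence the functions $\zeta\mapsto(\frac mt T_{m/t}(\zeta))^m$, $m\geq1$, are holomorphic and bounded by $1$ on the disc $|\zeta|\lambda<1$. For real $\zeta$ they equal $(1+\frac tm(A+\zeta B))^{-m}$, and converge in norm to $\eu^{-t(A+\zeta B)}$ because $A+\zeta B\ge0$. By Vitali's theorem they converge on the whole disc to a holomorphic function bounded by $1$. Its Taylor coefficients $D_n$ satisfy $\|D_n\|\le\lambda^n$ by Cauchy's inequality.
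\end{proof}

\section{Application to the Polaron Model}

We represent vectors in Fock space as functions of a finite unordered configuration $K=\{k_1,\dots,k_N\}$ of momenta, as in \cite{guichardet}. The vector $(\Psi_N)_{N\ge0}$ corresponds to $\psi(K)=\sqrt{N!}\,\Psi_N(k_1,\dots,k_N)$. This identifies Fock space with the $L^2$-space of the measure $\di K$ given by $\frac1{N!}\di k_1\cdots\di k_N$ on configurations of size $N$. The vacuum is the indicator function of the empty configuration, which has mass one, and $\Hh_0(P)$ is multiplication by
\begin{equation}
\E(K)=\Big|P-\sum\nolimits_{k\in K}k\Big|^2+\sum\nolimits_{k\in K}\omega(k)\,.
\end{equation}
The annihilation and creation operators take the form
\begin{equation}
a(u)\psi(K)=\int\overline{u(k)}\,\psi(K\cup k)\,\di k\,,\qquad a^\dagger(u)\psi(K)=\sum_{k\in K}u(k)\,\psi(K\setminus k)\,.
\end{equation}
For non-negative measurable $u$, $f$ and $g$ these expressions always make sense in $[0,\infty]$. By Tonelli's theorem and $N/N!=1/(N-1)!$, we have
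\begin{equation}\label{adj}
\iint u(k)f(K\cup k)g(K)\,\di k\,\di K=\int f\,a^\dagger(u)g\,\di K\,.
\end{equation}

The interaction is the quadratic form
\begin{equation}\label{form}
\langle\psi|\Phi(v)\psi\rangle=2\,\mathrm{Re}\iint v(k)\,\overline{\psi(K\cup k)}\,\psi(K)\,\di k\,\di K\,.
\end{equation}
The Lieb--Yamazaki estimate (Appendix~\ref{app}) states that for every $\eps>0$ there is a $c_\eps$ such that, on the form domain of $\Hh_0(P)$,
\begin{equation}\label{LY}
2\iint|v(k)\,\psi(K\cup k)\,\psi(K)|\,\di k\,\di K\le\eps\int\E|\psi|^2\di K+c_\eps\|\psi\|^2\,.
\end{equation}

Write $v=-|v|\theta$ with $|\theta|=1$. Multiplication by $\prod_{k\in K}\theta(k)$ is unitary, fixes $\Omega$ and commutes with $\Hh_0(P)$. By \eqref{form}, it transforms $\Phi(v)$ into $-\Phi(|v|)$. We may therefore assume from now on that
\begin{equation}
\Hh(P)=\Hh_0(P)-\Phi(|v|)\,.
\end{equation}

\begin{lemma}\label{lem:2}
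Under Assumption~\ref{ass1}, for all sufficiently large $z>0$,
\begin{equation}\label{res}
\langle\Omega|(\Hh(P)+z)^{-1}\Omega\rangle=\sum_{n\ge0}\sum_{\pi\in\W_{2n}}\int_{\R^{dn}}\prod_{j=0}^{2n}\frac1{z+\E^{(\pi,j)}_P(\underline k)}\prod_{i=1}^n|v(k_i)|^2\di k_i\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LY}, for large $z$ we can apply Lemma~\ref{lem:1} with $A=\Hh_0(P)$, $B=\Phi(|v|)$, $\lambda=1/2$ and $\zeta=-1$. Here $R$ is multiplication by $(z+\E)^{-1}$. For measurable $f\ge0$, set
\begin{equation}\label{def:V}
Vf(K)=\int|v(k)|\,f(K\cup k)\,\di k+\sum_{k\in K}|v(k)|\,f(K\setminus k)\ \in[0,\infty]\,.
\end{equation}
For non-negative $f,g\in L^2$, \eqref{form} and \eqref{adj} give $\langle f|Cg\rangle=\int f\,R^{1/2}VR^{1/2}g\,\di K$. As $f$ is arbitrary, $Cg=R^{1/2}VR^{1/2}g$ almost everywhere. In particular $Cg$ is again non-negative, so this formula can be iterated, and \eqref{neumann} becomes
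\begin{equation}\label{pos}
(\Hh(P)+z)^{-1}g=\sum_{m\ge0}R(VR)^mg\quad\text{for $0\le g\in L^2$.}
\end{equation}

The left-hand side of \eqref{res} is thus $\sum_m(R(VR)^m\Omega)(\emptyset)$. We write out the $m$'th term by inserting \eqref{def:V} $m$ times, from left to right. This produces a sequence of configurations $K_0=\emptyset,K_1,\dots,K_m$. At step $j$ we obtain $K_j$ from $K_{j-1}$ either by adding a new momentum $k$, which is integrated over, or by removing one of the momenta $k$ that are present, and all possibilities are summed. Each step carries a factor $|v(k)|$, and each $K_j$ carries a factor $(z+\E(K_j))^{-1}$. The final factor $\Omega(K_m)$ forces $K_m=\emptyset$.

Consequently, every momentum is added once and removed once, and $m=2n$ is even. Call the momenta $k_1,\dots,k_n$ in the order in which they are added. Let $\pi(2i-1)$ be the step at which $k_i$ is added, and $\pi(2i)$ the step at which it is removed. By the definition of $\W_{2n}$, this is a bijection between the possible sequences of moves and $\W_{2n}$. Moreover, $K_j=\{k_i:i\in\M^\pi_j\}$, so that $\E(K_j)=\E^{(\pi,j)}_P(\underline k)$, and each $k_i$ contributes $|v(k_i)|^2$. Since everything is non-negative, the sums and integrals may be taken in any order, and we obtain \eqref{res}.
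\end{proof}

\section{Proof of the Main Results}

\subsection{Proof of Theorem~\ref{thm:1}(a)}\label{ss:1a}
Let $F(t)=\sum_{n\ge0}\sum_{\pi\in\W_{2n}}F_\pi(t)\in[0,\infty]$ be the right-hand side of \eqref{id1}. For $b_j\ge0$ and $z>0$,
\[
\int_0^\infty\eu^{-zt}\int_{\Delta^t_m}\eu^{-\sum_jt_jb_j}\,\di\underline t\,\di t=\int_{\R_+^{m+1}}\eu^{-\sum_jt_j(z+b_j)}\,\di t_0\cdots\di t_m=\prod_{j=0}^m\frac1{z+b_j}\,.
\]
By Tonelli's theorem, Lemma~\ref{lem:2} and the spectral theorem, we therefore have
\[
\int_0^\infty\eu^{-zt}F(t)\,\di t=\langle\Omega|(\Hh(P)+z)^{-1}\Omega\rangle=\int_0^\infty\eu^{-zt}Z_P(t)\,\di t<\infty
\]
for all large $z$. Two functions whose Laplace transforms converge and agree on a half-line are equal almost everywhere \cite[Thm.~1.7.3]{ABHN}. Hence $F(t)=Z_P(t)$ for almost every $t>0$.

To remove the exceptional set, recall that $\E_P^{(\pi,0)}=|P|^2$. Eliminating $t_0$ in \eqref{def:F} gives, for $n\geq1$,
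\[
\eu^{t|P|^2}F_\pi(t)=\int_{t_1+\dots+t_{2n}\le t}\int_{\R^{dn}}\eu^{-\sum_{j=1}^{2n}t_j(\E^{(\pi,j)}_P(\underline k)-|P|^2)}\prod_{i=1}^n|v(k_i)|^2\di k_i\,\di\underline t\,,
\]
where $t$ enters only through the domain of integration. Thus $\eu^{t|P|^2}F(t)$ is non-decreasing. A monotone function on $(0,\infty)$ that agrees almost everywhere with a continuous one agrees with it everywhere. Since $Z_P$ is continuous, $F(t)=Z_P(t)$ for all $t>0$. \hfill\qed

\subsection{Proof of Corollary~\ref{cor}(a)}\label{ss:2a}
By Bernstein's theorem \cite[Ch.~IV]{widder}, a continuous function on $[0,\infty)$ is the Laplace transform of a finite positive measure if and only if its iterated differences alternate in sign. The class of these completely monotone functions is therefore closed under sums and integrals that converge at the origin. Note also that Assumption~\ref{ass1} implies
\begin{equation}\label{int}
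\int_{\R^d}\frac{|v(k)|^2\eu^{-s\omega(k)}}{1+|k|^2}\,\di k<\infty\quad\text{for all $s>0$.}
\end{equation}

Let $s_1,\dots,s_n>0$, let $k_0=P$, and let $\mathscr Q=\sum_{i,j=0}^n\mathscr Q_{ij}\,k_i\cdot k_j$ with a real positive definite matrix $(\mathscr Q_{ij})$. We show by induction on $n$, as in \cite{DS}, that the integral
\begin{equation}\label{gauss}
\int_{\R^{dn}}\eu^{-\mathscr Q}\prod_{i=1}^n|v(k_i)|^2\eu^{-s_i\omega(k_i)}\di k_i\,,
\end{equation}
which is finite by \eqref{int}, is completely monotone in $|P|^2$. This is clear for $n=0$. For $n\ge1$, write $\mathscr Q=\mathscr Q_{nn}|k_n-\ell|^2+\mathscr Q'$, where $\ell$ is a linear combination of $k_0,\dots,k_{n-1}$ and $\mathscr Q'$ is positive definite in these variables. By Assumption~\ref{ass2}, the integration over $k_n$ gives $\int_{[0,\infty)}\eu^{-u|\ell|^2}\di\mu(u)$ for a positive measure $\mu$. The induction hypothesis applies to each of the forms $\mathscr Q'+u|\ell|^2$, and the claim follows.

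When all $t_j$ are positive, the $\underline k$-integrals in \eqref{def:F} and \eqref{def:G} are of the type \eqref{gauss}. Indeed, if $P-\sum_{i\in\M_j^\pi}k_i=0$ for all $j<2n$, then $P=0$ and all $k_i=0$. Hence \eqref{id1} implies the assertion. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:1}(b)}\label{ss:1b}
Given $\pi\in\W_{2n}$ with $n\ge1$, consider the smallest $j\ge1$ for which $\M^\pi_j=\emptyset$. The set $\{1,\dots,j\}$ is then the union of the first $m$ pairs of $\pi$, where $j=2m$. These pairs form an element $\sigma\in\W^0_{2m}$. The remaining ones, shifted by $2m$, form an element $\tau\in\W_{2(n-m)}$. Every such couple $(\sigma,\tau)$ arises exactly once, and
\[
\E^{(\pi,j)}_P(\underline k)=\begin{cases}\E^{(\sigma,j)}_P(k_1,\dots,k_m)&\text{for }0\le j<2m\,,\\[1mm]
\E^{(\tau,j-2m)}_P(k_{m+1},\dots,k_n)&\text{for }2m\le j\le2n\,.\end{cases}
\]
The integrand in \eqref{def:F} thus factorizes. Integrating first at fixed $s=t_0+\dots+t_{2m-1}$, we find
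\[
F_\pi(t)=\int_0^tG_\sigma(s)F_\tau(t-s)\,\di s\,.
\]
Now sum over $\sigma$ and $\tau$, using Tonelli's theorem. By part (a), the left-hand side adds up to $Z_P(t)-\eu^{-t|P|^2}$, and $\sum_\tau F_\tau(t-s)=Z_P(t-s)$. This is \eqref{id2}. \hfill\qed

\begin{remark}
The explicit form of the kinetic energy entered the proof of Theorem~\ref{thm:1} only through \eqref{LY}. The theorem therefore remains true, with the corresponding changes in $\E_P^{(\pi,j)}$ and $\eu^{-t|P|^2}$, for any non-negative function of $P-\mathbb{P}_f$ for which \eqref{LY} holds with some $\eps<1$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}(b)}
We first check that $v\ne0$ almost everywhere. By \eqref{int}, the convolutions of $\rho=|v|^2\eu^{-\omega}$ with normalized Gaussians converge to $\rho$ at its Lebesgue points as their width tends to zero. By Assumption~\ref{ass2} they are non-increasing and log-convex in $|k|^2$, so $\rho$ has these two properties on its set of Lebesgue points. If $\rho$ vanished at a Lebesgue point $k\neq0$, it would vanish almost everywhere, at larger radii by monotonicity and at smaller ones by log-convexity. This contradicts $v\not\equiv0$.

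Next comes a standard Perron--Frobenius argument, cf.\ \cite{KLVW,miyao}. By \eqref{pos}, $T=(\Hh(P)+z)^{-1}$ preserves positivity. Moreover $\phi=T\Omega>0$ almost everywhere, since the term $m=N$ in \eqref{pos} is positive at almost every configuration of size $N$. Let $E_*$ be the bottom of the support of the spectral measure of $\Omega$. If $0\le f\le\phi$, then
\[
\|T^mf\|\le\|T^m\phi\|\le(E_*+z)^{-m-1}\quad\text{for all $m$,}
\]
so the spectral measure of $f$ is supported in $[E_*,\infty)$. Such $f$ span a dense subspace, whence
\[
E_0(P)=E_*=-\lim_{t\to\infty}t^{-1}\ln Z_P(t)\,.
\]
Completely monotone functions are log-convex, so part (a) shows that $E_0(P)=e(|P|^2)$ with a concave function $e$. Furthermore, if $\psi$ is a ground state, then so is $|\psi|$, by \eqref{form}. In this case $0<\langle|\psi|\,|\,\phi\rangle=(E_0(P)+z)^{-1}|\psi(\emptyset)|$, so $\psi$ is not orthogonal to $\Omega$.

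It remains to prove strictness. For $y=|P|^2$ and $E\in\R$, define $S(y,E)\in(0,\infty]$ by
\[
S(y,E)=\sum_{n\ge1}\sum_{\pi\in\W^0_{2n}}\int_{\R_+^{2n-1}}\int_{\R^{dn}}\eu^{-\sum_{j=1}^{2n-1}t_j(\E^{(\pi,j)}_P(\underline k)-E)}\prod_{i=1}^n|v(k_i)|^2\di k_i\,\di\underline t\,.
\]
Using $\Omega$ as a trial state gives $e(y)\le y$. For $E<e(y)$, we multiply \eqref{id2} by $\eu^{tE}$ and integrate over $t$, which yields
\[
y-E-S(y,E)=\langle\Omega|(\Hh(P)-E)^{-1}\Omega\rangle^{-1}\,.
\]
Set $h(y)=S(y,e(y))$ and $q(y)=y-e(y)$. Letting $E\uparrow e(y)$, we conclude that $0<h(y)\le q(y)$, and that $h(y)=q(y)$ whenever $\Hh(P)$ has a ground state.

Let $x_1<x<x_2$, with a ground state at $|P|^2=x$. We claim that $e(x)$ lies strictly above the chord through $x_1$ and $x_2$. If not, $e$ is affine on $I=[x_1,x_2]$. For fixed $\underline t$, the $\underline k$-integrals defining $h$ are then log-convex on $I$ by Subsection~\ref{ss:2a}, and so is $h$ by H\"older's inequality. The function $\ln h-\ln q$ is convex and non-positive on $I$ and vanishes at the interior point $x$, so it vanishes on $I$. Hence $q=h$ is both affine and log-convex, and therefore equal to a constant $c$ on $I$.

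Now put $\kappa_j=\sum_{i\in\M^\pi_j}k_i$. For $y\in I$ we have
\[
\E^{(\pi,j)}_P(\underline k)-e(y)=c+|\kappa_j|^2-2P\cdot\kappa_j+\sum\nolimits_{i\in\M_j^\pi}\omega(k_i)\,.
\]
After symmetrizing under $\underline k\mapsto-\underline k$, the integrands defining $h$ depend on $P$ only through the factor $\cosh(2P\cdot\sum_jt_j\kappa_j)$. Along a ray this factor is non-decreasing in $|P|$, and for $n=1$ it is strictly increasing for almost every $k_1$. Thus $h$ is strictly increasing on $I$, which contradicts $h=c$. \hfill\qed

\appendix
\section{The Lieb--Yamazaki Estimate}\label{app}

We prove \eqref{LY} by the argument of \cite{LY}, written in momentum space, where the commutator is replaced by the triangle inequality. Let $f=|\psi|$ and $\eta^2=\int\E f^2\di K$. For $u\ge0$, the Cauchy--Schwarz inequality and \eqref{adj} give
\[
\|a(u)f\|^2\le\|u/\sqrt\omega\|^2\iint\omega(k)f(K\cup k)^2\,\di k\,\di K\le\|u/\sqrt\omega\|^2\,\eta^2\,.
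\]
For $0\le w\in L^2(\R^d)$, the canonical commutation relations give $\|a^\dagger(w)f\|\le\|a(w)f\|+\|w\|\|f\|$.

For $\Lambda>0$ we have $|v|\le u+|k|w$, with
\[
u=|v_1|+|v_2|\,1_{|k|\le\Lambda}\,,\qquad w=|k|^{-1}|v_2|\,1_{|k|>\Lambda}\,.
\]
By Assumption~\ref{ass1}, the functions $u/\sqrt\omega$, $w$ and $w/\sqrt\omega$ are square-integrable, and $\|w/\sqrt\omega\|\to0$ as $\Lambda\to\infty$. The function $p(K)=|P-\sum_{k\in K}k|$ satisfies $|k|\le p(K)+p(K\cup k)$ and $\|pf\|\le\eta$. Therefore, using \eqref{adj} once more,
\begin{align*}
\iint|v(k)|f(K\cup k)f(K)\,\di k\,\di K&\le\langle f|a(u)f\rangle+\langle pf|a(w)f\rangle+\langle pf|a^\dagger(w)f\rangle\\
&\le2\|w/\sqrt\omega\|\,\eta^2+\big(\|u/\sqrt\omega\|+\|w\|\big)\|f\|\,\eta\,.
\end{align*}
Choosing $\Lambda$ large and applying Young's inequality to the last term, we obtain \eqref{LY}.

\end{document}
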